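# A closed formula for graded 𝔤𝔩₂-foams and a short proof of their basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the value of a closed graded $\mathfrak{gl}_2$-foam. It yields an elementary proof of Schelstraete's basis theorem, with all parameters generic and without rewriting theory. We also deduce the categorification of $\mathfrak{gl}_2$-webs and the comparison with odd and covering Khovanov homology.

## 1. Introduction

Schelstraete and Vaz [SV] introduced the graded-2-category $\mathbf{GFoam}_d$ to construct odd Khovanov homology locally. It is given by generators and relations, and its interchange law and isotopy relations hold only up to scalars. The central result of the thesis [S1] is that its Hom-spaces nevertheless have the expected bases [S1, Theorem 1.6.1].

**Previous work.** For ordinary foams the basis is known from [Bl, BHPW]. For graded foams, the only proof I know is Schelstraete's [S1, §1.6 and Chapters 5–7]. It also appears in [S2], where it is described as the only known approach. It develops rewriting modulo for linear Gray polygraphs, proves a coherence theorem for isotopies, and then classifies and resolves critical branchings. As noted in [S1, §i.3], no evaluation formula was known.

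**What is new.** Formula (1) below evaluates closed graded foams. With it, the basis theorem has a three-step proof.

1. The formula respects the isotopy, dot and bubble relations, by inspection.
2. For the two remaining relations, an innermost-arc argument reduces the check to eight short computations.
3. A cyclic word argument reduces every Hom-space to closed foams.

No termination, confluence or coherence theorem is needed, and no lemma of [S1, S2, SV] is assumed. Section 5 deduces Main theorems A and C of [S1], the second with a direct treatment of ladybug squares. Main theorems B and D, on tensor products of complexes and on the Schur algebra, are separate constructions that I do not revisit.

**Credits.** Proving non-degeneracy by evaluating closed foams is the method of [Kh, Bl, RW]. The planar diagrams are those of [SV]; compare the shadings of [BHPW]. Delooping is from [BN], and the word argument adapts Jones's reduction of Temperley–Lieb words [J]. Removing innermost circles, identity (2), and the reduction to ladybugs also occur in [S1]. They are reproved here.

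## 2. Definitions and statement

Let $\Bbbk\neq0$ be a commutative ring with units $X,Y,Z,a,b,c$. Put $\pi=XY$ and assume
$$X^2=Y^2=1,\qquad ab=t\,XZc\quad\text{with } t\in\{1,\pi\}.$$
Define a bicharacter on $\mathbb Z^2$ by
$$\mu((m,n),(m',n'))=X^{mm'}Y^{nn'}Z^{mn'-nm'}.$$
It satisfies $\mu(g,h)\mu(h,g)=1$. Put $\delta=(1,1)$. We write $\doteq$ for equality up to a unit of $\Bbbk$.

**Webs.** An object is a subset $\lambda\subset\{1,\dots,d-1\}$ without consecutive elements. Here $i\in\lambda$ means that positions $i,i+1$ form a double line. A position $j\in\{1,\dots,d\}$ is *single* if $j-1,j\notin\lambda$. A *web* is a composable word, read from right to left, in letters $M_i$ (add $i$) and $S_i$ (remove $i$). We call $i$ the *colour*. Colours $i,j$ are *distant* if $|i-j|>1$.

**Foams.** A foam is drawn as a string diagram in a square, with $S_i$ an upward and $M_i$ a downward $i$-strand. The $i$-strands bound the closed region $R_i$ whose labels contain $i$, and $R_i$ lies on their right. Thus $R_i\cap R_{i+1}=\emptyset$. Put $R_0=R_d=\emptyset$. The generators are as follows.

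| generator | type | degree |
|---|---|---|
| dot $x_j$ | a point outside $R_{j-1}\cup R_j$ | $\delta$ |
| cup $\eta_i$ | $1\to M_iS_i$ | $(0,-1)$ |
| unzip $\theta_i$ | $S_iM_i\to1$ | $(0,1)$ |
| zip $\zeta_i$ | $1\to S_iM_i$ | $(1,0)$ |
| cap $\varepsilon_i$ | $M_iS_i\to1$ | $(-1,0)$ |
| crossings | distant colours, any orientations | $0$ |

Products of foams are vertical composites, with the top factor on the left. We omit colours and identity strands when they are clear. The relations are:

- **(R0)** If $p,q$ lie side by side, then ($p$ above $q$) $=\mu(p,q)\,$($q$ above $p$).
- **(R1)** Reidemeister II and III moves and slides of crossings past extrema hold with scalar $1$. So do slides of $x_j$ through an $i$-strand for $j\ne i,i+1$.
- **(R2)** $(\theta S)(S\eta)=a$, $\ (S\varepsilon)(\zeta S)=b$, $\ (M\theta)(\eta M)=Ya$, $\ (\varepsilon M)(M\zeta)=Xb$.
- **(R3)** $x_j^2=0$. Beside an $i$-strand, $x_i=x_{i+1}$, and we write $x$ for this dot.
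- **(R4)** $\varepsilon\eta=0$, $\ \varepsilon x\eta=1$, $\ \theta_i\zeta_i=c(x_i+\pi x_{i+1})$.
- **(R5)** (Neck-cutting) $1=x\eta\varepsilon+\eta\varepsilon x$ on $M_iS_i$.
- **(R6)** (Squeezing) $1=c^{-1}\zeta_{i+1}\eta_i\varepsilon_i\theta_{i+1}$ on $M_iS_{i+1}M_{i+1}S_i$.

The presentation of $\mathbf{GFoam}_d$ in [S1, §1.4] is the case $\Bbbk=\mathbb Z[X,Y,Z^{\pm1}]/(X^2-1,Y^2-1)$ and $c=Z$, with zigzag scalars $Z^2,X$ for one orientation and $YZ^2,1$ for the other. The variant $\mathbf{GFoam}'_d$ of [S1, §7.4] has the other value of $t$.

We shall use the values
$$\mu(\delta,\delta)=\pi,\qquad \mu(\delta,\eta)=\mu(\theta,\delta)=YZ^{-1},\qquad \mu(\delta,\zeta)=XZ^{-1},$$
$$\mu(\theta,\zeta)=Z^{-1},\qquad\mu(\theta,\eta)=Y,\qquad\mu(\varepsilon,\zeta)=X.$$

An *isotopy* moves strands and dots while keeping strands of equal or adjacent colours disjoint, and keeping $x_i,x_{i+1}$ off the $i$-strands. The events in a generic isotopy are exactly the moves (R0)–(R2). So an isotopy multiplies a diagram by a unit. We never need to know which unit.

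**The underlying surface.** The *facets of level $j$* of a diagram $D$ are the closures of the components of the complement of $R_{j-1}\cup R_j$. A dot $x_j$ lies on a facet of level $j$. Each $i$-strand borders one facet of level $i$ and one of level $i+1$, both on its left. Gluing the facets along the strands gives a dotted surface $\Sigma(D)$, which is the foam without its double facets.

For $D\colon W\to W'$, the set $\mathcal C=\mathcal C(W,W')$ of boundary circles of $\Sigma(D)$ depends only on $W$ and $W'$. It is obtained by erasing their double lines and joining the two resulting flat tangles at their endpoints. For $A\subset\mathcal C$, call $D$ *$A$-reduced* if $\Sigma(D)$ is a union of discs, with one dot on each disc bounded by a circle of $A$ and no other dots.

**Theorem 1 (basis theorem).** *Let $W,W'$ be parallel webs. For each $A\subset\mathcal C(W,W')$ there is an $A$-reduced diagram, and any two are equal up to a unit. Any choice of one for each $A$ is a $\Bbbk$-basis of $\operatorname{Hom}(W,W')$.*

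## 3. Closed diagrams

For a finite set $V$, let $\Lambda(V)$ be the $\Bbbk$-algebra generated by $V$ with relations $uv=\pi vu$ and $v^2=0$. It is free on the ordered square-free monomials, and any two linear forms in it $\pi$-commute. Define $\partial_v(vP+Q)=P$ for $P,Q$ not involving $v$. Then $\partial_u\partial_v=\pi\partial_v\partial_u$.

### 3.1 The formula

Let $D\colon1_\lambda\to1_\lambda$ be a diagram. We call it *closed*, since all its strands are circles. Let $\gamma_1,\dots,\gamma_m$ be its counterclockwise circles. Let $w_1,\dots,w_n$ be its dots and clockwise circles, in any order.

Take a variable $\xi_j$ for each single position $j$ of $\lambda$, and a variable $y_k$ for each $\gamma_k$. Assign a variable $v(f)$ to each facet $f$:

- If $f$ has level $j$ and meets the boundary of the square, put $v(f)=\xi_j$.
- Otherwise the outer boundary of $f$ is some $\gamma_k$, and we put $v(f)=y_k$.

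For a dot $w$ on $f$, put $\ell(w)=v(f)$. For a clockwise $i$-circle $w$ bordering facets $f,f'$ of levels $i,i+1$, put
$$\ell(w)=\frac{c}{ab}\big(v(f)+\pi v(f')\big).$$

The dots and extrema of $D$ have two orders. The *height order* runs from top to bottom. The *list order* is $\gamma_1,\dots,\gamma_m,w_1,\dots,w_n$, with each circle replaced by its extrema. These are listed along the orientation of the circle, starting from a point where it moves upward. Let $\kappa(D)$ be the product of $\mu(p,q)$ over all pairs with $p$ before $q$ in the height order and $q$ before $p$ in the list order. Define
$$\boxed{\ \langle D\rangle=\kappa(D)\,(YZ)^m\,a^{\#\theta}\,b^{\#\zeta}\ \partial_{y_1}\cdots\partial_{y_m}\big(\ell(w_1)\cdots\ell(w_n)\big)\ }\tag{1}$$
This lies in $\Lambda_\lambda=\Lambda(\xi_j: j\text{ single})$. When there are no single positions and $m=n$, the last factor is a permanent for $\pi=1$ and, up to sign, a determinant for $\pi=-1$.

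**Lemma 2.** *The value $\langle D\rangle$ is independent of the choices and respects (R0)–(R4).*

*Proof.* Along a circle, the listed extrema come in pairs (maximum, minimum). The pair $\theta\zeta$ makes a full clockwise turn and has degree $\delta$. The pair $\varepsilon\eta$ makes a full counterclockwise turn and has degree $-\delta$. The pairs $\theta\eta$ and $\varepsilon\zeta$ make no net turn and have degree $0$. An embedded circle turns exactly once, so each $\gamma_k$ has total degree $-\delta$ and each $w_k$ has total degree $\delta$.

Moving a starting point past a pair of degree $k\delta$ therefore multiplies $\kappa$ by $\pi^{k(\pm1-k)}=1$. Exchanging two consecutive $\gamma$'s, or two consecutive $w$'s, multiplies both $\kappa$ and the last factor of (1) by $\pi$. So $\langle D\rangle$ is well defined.

*(R0), (R1).* The first holds by the definition of $\kappa$. The second changes none of the data in (1).

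*(R2).* The two extrema of a zigzag have total degree $0$ and can be taken consecutive in both orders. On an upward strand the two orders agree on them, so they contribute $a$ or $b$. On a downward strand the orders disagree, which gives the extra factor $\mu(\theta,\eta)=Y$ or $\mu(\varepsilon,\zeta)=X$.

*(R3).* Variables square to zero. The two facets bordering a counterclockwise circle have the same variable. For a clockwise circle whose facets have variables $u,v$, the product in (1) contains the factor $u+\pi v$, and $(u+\pi v)(u-v)=0$.

*(R4).* Take a small counterclockwise circle to be $\gamma_m$. If it is empty, then $y_m$ occurs in no $\ell(w)$, so the value is $0$. If it contains one dot, take that dot to be $w_1$. The block $\varepsilon,x,\eta$ has degree $0$ and is listed as $\varepsilon,\eta,x$. It contributes $\mu(\delta,\eta)\,YZ\,\partial_{y_m}y_m=1$.

A small clockwise circle $w$ enters $\kappa$ exactly as a dot does. It contributes $ab\,\ell(w)=c(v(f)+\pi v(f'))$, as required. ∎

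### 3.2 Neck-cutting and squeezing

Let $r$ be the left side minus the right side of (R5) or (R6), drawn as a box of degree $0$. A *partial closure* of $r$ joins two neighbouring endpoints on the box by a short arc. If this arc has colour $i$, it may enclose dots $x_i,x_{i+1}$, but nothing else.

**Lemma 3.** *Modulo (R0)–(R4):*

*(a) every closed diagram is a linear combination of products of dots;*

*(b) every closed diagram containing the box $r$ is a linear combination of closed diagrams containing a partial closure of $r$.*

*Proof.* Suppose an $i$-strand bounds a disc, either alone or together with an interval on the boundary of the box. Suppose that neither the box nor any strand of colour $i-1,i,i+1$ meets the interior of this disc. We can then *shrink* the strand inside the disc, carrying along the enclosed dots $x_i,x_{i+1}$ and leaving everything else fixed. This is an isotopy. It ends with a tiny circle, or an arc alongside the interval, which encloses only those dots.

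Now let $\Delta$ be any disc whose interior misses the box. Among the circles contained in $\Delta$, choose one that encloses no other circle. Strands of equal or adjacent colours do not cross, so we can shrink this circle and remove it by (R3) and (R4). By induction we can remove all circles contained in $\Delta$. This proves (a).

For (b), the endpoints on the box are joined outside it by arcs. These arcs are disjoint, because their colours are equal or adjacent. Each arc, together with an interval on the box, bounds a disc outside the box. Choose an arc whose disc $\Delta$ is minimal. Its endpoints are neighbours, since an arc starting between them would bound a smaller disc. Remove the circles contained in $\Delta$, and then shrink the arc. All these moves take place outside the box, so they apply equally to all terms of $r$. ∎

**Lemma 4.** *The partial closures of (R5) vanish modulo (R0)–(R4). Those of (R6) vanish modulo (R0)–(R5).*

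*Proof.* In each case there are four pairs of neighbouring endpoints of the same colour: top, bottom, left and right. Dots can be enclosed only at the top and bottom of (R5), because in the other cases an arc of colour $j$ encloses part of $R_j$. By (R3) we may assume that there is at most one dot.

*(R5), top and bottom.* Relations (R3) and (R4) give $\varepsilon r=\varepsilon xr=0$ and $r\eta=rx\eta=0$ at once.

*(R5), left and right.* The left closure is $(\theta S)(Sr)(\zeta S)$. Move each dot past $\theta$ or $\zeta$ and straighten the two zigzags. The result is
$$c(1+\pi)x-ab\,(YZ^{-1}+XZ^{-1})x=c(1-t)(1+\pi)x=0.$$
In the right closure, $ab$ is replaced by $(Ya)(Xb)=\pi ab$. The result is the same because $\pi(X+Y)=X+Y$.

From now on we may use (R5). Insert it in the middle of $(\theta SM)(SM\zeta)=Z^{-1}\zeta\theta$ and straighten in the same way. This gives $Z^{-1}\zeta\theta=Xab\,(YZ^{-1}x^L+XZ^{-1}x^R)$, where $x^L,x^R$ are dots to the left and right of $SM$. Thus
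$$\zeta\theta=ab\,(\pi x^L+x^R).\tag{2}$$

*(R6), top and bottom.* By (R4), these closures are
$$\big(1-(x_{i+1}+\pi x_{i+2})\eta_i\varepsilon_i\big)\theta_{i+1}
\quad\text{and}\quad
\zeta_{i+1}\big(1-\eta_i\varepsilon_i(x_{i+1}+\pi x_{i+2})\big).$$
The dot $x_{i+2}$ slides through $i$-strands, so it $\pi$-commutes with $\eta_i\varepsilon_i$. Once it is next to $\theta_{i+1}$ or $\zeta_{i+1}$, it may be replaced by $x_{i+1}$. Both expressions then vanish by (R5).

*(R6), left.* The identity closes to $c(x_i+\pi x_{i+1})$, placed to the left of $S_{i+1}M_{i+1}S_i$. By two interchanges, two zigzags, (2) and $(ab)^2=Z^2c^2$, the other term closes to
$$c^{-1}\theta_i\zeta_{i+1}\eta_i\varepsilon_i\theta_{i+1}\zeta_i
=c^{-1}Z^{-2}ab\;\zeta_{i+1}\theta_{i+1}=c(\pi x^L+x^R).$$
Here $x^L=x_{i+1}$. The dot $x^R$ lies beside $S_i$, so it equals $x_i$, which slides to the far left. The two terms agree.

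*(R6), right.* The identity closes to $c(x_i+\pi x_{i+1})$, placed to the right of $M_iS_{i+1}M_{i+1}$. The zigzags now give $\pi ab$, so the other term closes to $c(x^L+\pi x^R)$. This time $x^R=x_{i+1}$, while $x^L=x_i$ slides to the far right. Again the terms agree. ∎

**Theorem 5.** *Formula (1) defines an isomorphism $\operatorname{End}(1_\lambda)\to\Lambda_\lambda$.*

*Proof.* By Lemma 2, the formula respects (R0)–(R4). By Lemmas 3(b) and 4 it respects (R5), and then, by the same lemmas, (R6). Ordered square-free products of dots span $\operatorname{End}(1_\lambda)$ by Lemma 3(a). Formula (1) sends them to the monomial basis of $\Lambda_\lambda$. ∎

## 4. Proof of the basis theorem

Call a diagram $D$ *simple* if every component of $\Sigma(D)$ is either a sphere or a disc with at most one dot. Let $A(D)\subset\mathcal C$ consist of the boundaries of its dotted discs. We prove the following statement.

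> $(*)$ The space $\operatorname{Hom}(W,W')$ contains an $\emptyset$-reduced diagram. It has a basis $(e_A)_{A\subset\mathcal C}$ such that every simple $D$ satisfies $D\doteq e_{A(D)}$ if each of its spheres has exactly one dot, and $D=0$ otherwise.

This implies Theorem 1, since adding dots to an $\emptyset$-reduced diagram gives an $A$-reduced one for every $A$.

**Step 1: identity webs.** Let $W=W'=1_\lambda$. The circles of $\mathcal C$ correspond to the single positions, and the empty diagram is $\emptyset$-reduced. Take $e_A=\prod_{j\in A}x_j$. These form a basis by Theorem 5.

Given a closed diagram $D$, form a graph whose vertices are the variables of §3.1, with an edge joining $v(f)$ and $v(f')$ for each clockwise circle. Cutting $\Sigma(D)$ along the clockwise circles leaves a sphere with holes for each $y_k$ and a disc with holes for each $\xi_j$. So components of the graph correspond to components of $\Sigma(D)$.

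Suppose a component has $e$ edges and $v$ vertices, of which $s$ are $\xi$'s. Its surface has $s$ boundary circles and Euler characteristic $2v-s-2e$. Hence, if $D$ is simple, every component is a tree $T$. It contains no $\xi$ for a sphere, and exactly one for a disc.

Let $L_T$ be the product of the forms $\ell(w)$ over the edges of $T$. Using $u(u+\pi u')=\pi uu'$ and working outward from any vertex $u$ of $T$, we get
$$u\,L_T\doteq\prod_{u'\in T}u'.\tag{3}$$
Up to a unit, (1) is a product of contributions from the trees.

- A sphere with $k$ dots gives a polynomial of degree $|T|-1+k$ in $|T|$ variables, all of which are differentiated. It contributes $0$ unless $k=1$, and then a unit by (3).
- A dotted disc with vertex $\xi_j$ contributes a unit times $\xi_j$, by (3).
- An undotted disc with vertex $\xi_j$ contributes the coefficient of $\prod_{u\ne\xi_j}u$ in $L_T$. This is a unit, by (3) with $u=\xi_j$.

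This proves $(*)$ for identity webs.

**Step 2: reductions.** The following operations are isomorphisms of Hom-spaces. They preserve the dotted surface of every diagram, compatibly with its boundary circles. So they preserve $(*)$.

- *Bending* a leftmost or rightmost endpoint between the top and the bottom. By (R0) and (R2), bending back is an inverse up to a unit in each degree. Thus we may assume that the source is an identity web, and we may rotate the target word cyclically.
- *Commuting* neighbouring letters of distant colours, by composing with a crossing.
- *Deleting a subword $M_iS_{i+1}M_{i+1}S_i$*, by composing with $\varepsilon_i\theta_{i+1}$. The inverse is $c^{-1}\zeta_{i+1}\eta_i$, by (R6) and
$$\varepsilon_i\theta_{i+1}\zeta_{i+1}\eta_i=c\,\varepsilon_i(x_{i+1}+\pi x_{i+2})\eta_i=c.$$
In each of these two foams, the facets of levels $i,i+1,i+2$ glue to one rectangle. So composing with them only adds a collar to the surface.

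Next, suppose $W_0$ is obtained from $W$ by deleting a subword $M_iS_i$. This removes one circle $C$ from $\mathcal C$. By (R3)–(R5), the map
$$\operatorname{Hom}(1,W)\to\operatorname{Hom}(1,W_0)^{\oplus2},\qquad F\mapsto(\varepsilon F,\varepsilon xF)$$
is an isomorphism, with inverse $(G,G')\mapsto x\eta G+\eta G'$. For a simple $F$, its two entries close the disc bounded by $C$ to a sphere, adding no dot and one dot respectively.

So $(*)$ for $W_0$ implies $(*)$ for $W$. The basis element for $A$ is $(e_{A\setminus\{C\}},0)$ if $C\in A$, and $(0,e_A)$ otherwise. Composing an $\emptyset$-reduced diagram for $W_0$ with $\eta$ gives one for $W$.

**Step 3: every nonempty web $W\colon\lambda\to\lambda$ can be shortened.** Read $W$ cyclically, so that the letters $M_i,S_i$ of each colour alternate. Consider cyclic subwords $M_iVS_i$ in which $V$ has no letter of colour $i-1$ or $i$. One exists for the least colour occurring in $W$. Choose a shortest one, over all $i$.

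The objects at the two ends of $V$ do not contain $i+1$. So the letters of colour $i+1$ in $V$ read $(S_{i+1}M_{i+1})^k$. If $k\geq2$, then $V$ contains a shorter subword $M_{i+1}V'S_{i+1}$ of the kind considered. Hence $k\leq1$.

If $k=0$, commute $V$ out to obtain a subword $M_iS_i$.

If $k=1$, write $V=V_1S_{i+1}V_2M_{i+1}V_3$. No $V_j$ contains the colours $i-1,i,i+1$. Moreover $V_2$ does not contain the colour $i+2$, since all its objects contain $i+1$. So $M_iVS_i$ commutes to
$$V_1V_2\,(M_iS_{i+1}M_{i+1}S_i)\,V_3.$$

In both cases Step 2 shortens $W$. Induction on the length, starting from Step 1, proves $(*)$ and Theorem 1. ∎

## 5. Two consequences

### 5.1 Categorification

The $q$-degree is the sum of the two coordinates of the degree. Suppose the flat tangles of $W$ and $W'$ have $n$ arcs each. Then $D\colon W\to W'$ has $q$-degree $n-\chi(\Sigma(D))+2\,\#\text{dots}$, as one sees by adding generators one at a time. By Theorem 1,
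$$\operatorname{rank}_q\operatorname{Hom}(W,W')=q^n(q+q^{-1})^{|\mathcal C(W,W')|}.\tag{4}$$

Let $\mathbf{Web}_d$ be the $\mathbb Z[q^{\pm1}]$-linear category of webs modulo commutation of distant letters, $M_iS_i=q+q^{-1}$, and $M_iS_jM_jS_i=1$ for $|i-j|=1$. Let $K_0$ denote the split Grothendieck group, taken after adjoining direct sums and $q$-shifts.

**Corollary 6** ([S1, Main theorem A]). *The map $W\mapsto[W]$ is an isomorphism $\mathbf{Web}_d\to K_0(\mathbf{GFoam}_d)$.*

*Proof.* The first two web relations lift to isomorphisms as in Step 2. For the third, both composites of $\varepsilon_i\theta_j$ and $\zeta_j\eta_i$ are $\emptyset$-reduced, so they are unit multiples of identities by Theorem 1. Thus the map is well defined, and it is clearly surjective.

For injectivity we use the classical Temperley–Lieb normal form [J, FG]. It says that words in generators $E_i$ which cannot be commuted to contain $E_iE_i$ or $E_iE_{i\pm1}E_i$ give circle-free diagrams, and that distinct commutation classes of such words give distinct diagrams.

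Fix a source and a target. Given a web $W$, split its double boundary lines. The result commutes to a word $E(W)$ in the $E_i=S_iM_i$, with one letter for each double edge. The commutation class of $E(W)$ records the order of the double edges of equal or adjacent colours, so it determines the commutation class of $W$. If $E(W)$ can be commuted to contain $E_iE_i$ or $E_iE_{i\pm1}E_i$, then $W$ can be shortened as in Step 3.

Hence each Hom-space of $\mathbf{Web}_d$ is spanned by webs with pairwise distinct circle-free flat tangles. For two of these, $|\mathcal C|\leq n$, with equality only when they coincide. So their matrix of graded ranks (4) has nonzero determinant, and their classes in $K_0$ are linearly independent. ∎

### 5.2 Odd and covering Khovanov homology

We recall the two complexes from [S1, Chapter 2], omitting their common grading shifts. In a square of the cube of resolutions, name the edges
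$$P_0\colon00\to10,\quad Q_1\colon10\to11,\quad Q_0\colon00\to01,\quad P_1\colon01\to11.$$

*The foam complex.* A sliced link diagram gives a cube of webs $W_v\colon\lambda\to\lambda$, where $\lambda$ has no single position. Their flat tangles are the resolutions of the diagram. Each edge $e$ carries a zip or an unzip $F_e$. The complex has terms $\operatorname{Hom}(1,W_v)$ and edge maps $s(e)F_e$. The units $s(e)$ come from the graded Koszul rule and satisfy
$$s(Q_1)s(P_0)\,\mu(Q,P)=-s(P_1)s(Q_0).\tag{5}$$

*The covering Khovanov complex* [ORS, Pu]. Its term at $v$ is $\Lambda(\text{circles of }W_v)$. Each crossing carries an arrow joining the two arcs of its $0$-resolution. A quarter turn, in a fixed sense, gives an arrow in its $1$-resolution. A merge identifies two variables, and a split is $p\mapsto(\text{tail}+\pi\,\text{head})\,p$. The edge maps are multiplied by units $\sigma(e)$ that make all squares anticommute. Put
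$$\rho=-\frac{\sigma(Q_1)\sigma(P_0)}{\sigma(P_1)\sigma(Q_0)}.$$

A square is a *ladybug* if one circle splits and then merges again. On any other square, anticommutation determines $\rho$, because the image of $1$ has a unit coefficient. On a ladybug, both arrows join the same two circles of resolution $01$. Put $\omega=1$ if their tails lie on the same circle, and $\omega=\pi$ otherwise.

One requires either $\rho=\omega$ on all ladybugs or $\rho=\pi\omega$ on all ladybugs. These are the two standard conventions, called types X and Y. Up to isomorphism the complex is independent of all these choices [Pu], a fact also used in [S1]. Setting $X=Z=1$ and $Y=-1$ gives the odd Khovanov complex.

**Corollary 7** ([S1, Main theorem C]). *The foam complex is isomorphic to the covering Khovanov complex.*

*Proof.* Choose an $\emptyset$-reduced $\beta_v\colon1\to W_v$, and put $n_v=\mu(\beta_v,\delta)$. Let the variable of a circle act as $n_v$ times a dot on that circle. By Theorem 1, the map $p\mapsto p\beta_v$ identifies the terms of the two complexes. It preserves the $q$-degree $2\deg p-\#\text{circles}$.

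For a saddle $P$, let $\bar P$ be the reverse saddle, of degree $\delta-\deg P$. By (R4) and (2),
$$\bar PP=c_P(x_{\rm tail}+\pi x_{\rm head}),\qquad P\bar P=c_P'(x_{\rm tail}+\pi x_{\rm head}),\qquad c'_P=t\,\mu(P,\delta)\,c_P.\tag{6}$$
To check the last equality, let the quarter turn take the arrow $i\to i+1$ to $R\to L$. A zip with arrow $i\to i+1$ has $(c_P,c_P')=(c,ab)$. An unzip with arrow $L\to R$ has $(c_P,c_P')=(\pi ab,c)$. Reversing the arrow multiplies both entries by $\pi$. For the opposite sense of rotation, replace $t$ by $\pi t$ in (6) and below.

Let $F\colon W_v\to W_w$ be an edge.

- If $F$ is a merge, then $F\beta_v\doteq\beta_w$ by Theorem 1. So $n_w=n_v\mu(F,\delta)$, and $F$ commutes with the variables.
- If $F$ is a split, then $\bar F\beta_w\doteq\beta_v$, so (6) gives $F\beta_v\doteq(x_{\rm tail}+\pi x_{\rm head})\beta_w$. Also $n_w=\pi n_v\mu(F,\delta)$, so $F$ $\pi$-commutes with the variables.

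In both cases $F_e$ is a unit $\tau(e)$ times the corresponding merge or split map. Thus $\sigma=s\tau$ makes all squares anticommute, and it remains to compute $\rho$ on a ladybug.

Define units by the four merges
$$\bar P_0\beta_{10}=g_0\beta_{00},\quad P_1\beta_{01}=g_1\beta_{11},\quad \bar Q_0\beta_{01}=h_0\beta_{00},\quad Q_1\beta_{10}=h_1\beta_{11}.$$
By (6),
$$\tau(P_1)=g_1,\quad\tau(Q_1)=h_1,\quad\tau(P_0)=\frac{c_P'}{g_0n_{10}},\quad\tau(Q_0)=\frac{c_Q'}{h_0n_{01}}.$$
Now apply the interchange law $\bar P_1Q_1=\mu(\bar P,Q)\,Q_0\bar P_0$ to $\beta_{10}$ and compare coefficients. This gives
$$\frac{h_1c_P}{g_1}=\omega\,\mu(\bar P,Q)\,\frac{g_0c_Q'}{h_0}.$$
We have $\mu(\bar P,Q)=\mu(\delta,Q)\mu(Q,P)$ and $n_{01}/n_{10}=\mu(Q,\delta)/\mu(P,\delta)$. Therefore
$$\frac{\tau(Q_1)\tau(P_0)}{\tau(P_1)\tau(Q_0)}=\omega\,\mu(\bar P,Q)\,\frac{c_P'}{c_P}\,\frac{n_{01}}{n_{10}}=t\,\omega\,\mu(Q,P).$$
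By (5), $\rho=t\omega$ on every ladybug. This is one of the two conventions. ∎
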